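\documentclass[a4paper,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Crad}{\mathcal{C}_{\mathrm{rad}}}
\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{step}{Step}
\numberwithin{equation}{section}

\title[Symmetry breaking for Schr\"odinger--Poisson--Slater]{Symmetry and symmetry breaking of groundstates for the Schr\"odinger--Poisson--Slater equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The groundstates of the Schr\"odinger--Poisson--Slater equation
\[
 -\Delta u+(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u=\abs{u}^{q-2}u\qquad\text{in }\R^N
\]
are the optimizers of the Coulomb--Sobolev inequality. Mercuri, Moroz and Van Schaftingen asked whether they are radial. We give a negative answer in every dimension $N\ge3$. Our examples include the Newtonian potential $\alpha=2$ and, when $N\ge7$, the classical case $\alpha=p=2$. We also prove that groundstates are radial if $\alpha$ is close to $0$, or if $p\ge2$ and $\alpha$ is close to $N$.
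\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the Schr\"odinger--Poisson--Slater equation at zero frequency
\begin{equation}\label{SPS}
 -\Delta u+(I_\alpha\ast\abs{u}^p)\abs{u}^{p-2}u=\abs{u}^{q-2}u\qquad\text{in }\R^N.
\end{equation}
Throughout, $N\ge3$, $p>1$, $\alpha\in(0,N)$, and $I_\alpha(x)=A_\alpha\abs{x}^{\alpha-N}$ is the Riesz potential, whose Fourier transform is $(2\pi\abs{\xi})^{-\alpha}$. We write
\[
 T(u)=\int\abs{\nabla u}^2,\qquad D_\alpha(f,g)=\int(I_\alpha\ast f)\,g,\qquad D_\alpha(f)=D_\alpha(f,f).
\]
The energy space is $E^{\alpha,p}=\{u\in\dot H^1(\R^N): D_\alpha(\abs{u}^p)<\infty\}$. The problem has two critical exponents,
\[
 2^*=\frac{2N}{N-2}\qquad\text{and}\qquad q_\alpha=2\,\frac{2p+\alpha}{2+\alpha}.
\]
If they are distinct and $q$ lies in the closed interval between them, the \emph{Coulomb--Sobolev inequality} states that the quotient
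\begin{equation}\label{quotient}
 Q(u)=\frac{\int\abs{u}^q}{T(u)^aD_\alpha(\abs{u}^p)^b},\qquad\text{where}\quad
 \begin{cases}2a+2pb=q,\\ (N-2)a+(N+\alpha)b=N,\end{cases}
\end{equation}
is bounded on $E^{\alpha,p}\setminus\{0\}$. We denote its supremum by $\C=\C(N,\alpha,p,q)$, and its supremum over radial functions by $\Crad$. We call $(\alpha,p,q)$ \emph{admissible} if $q$ is strictly between $q_\alpha$ and $2^*$. In that case $\C$ is attained, and the optimizers solve \eqref{SPS} after a rescaling. The nonnegative optimizers are called \emph{groundstates}.

For $N=3$ and $\alpha=p=2$, equation \eqref{SPS} comes from Slater's approximation of Hartree--Fock theory. In that case the inequality goes back to Lions \cite{Lions}, and the equation was studied by Ruiz \cite{Ruiz} and by Ianni and Ruiz \cite{IR}. The general inequality and the existence of optimizers are due to Bellazzini, Frank and Visciglia \cite{BFV} for $p=2$, and to Mercuri, Moroz and Van Schaftingen \cite{MMV} for all $p$.

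The nonlocal term in \eqref{SPS} is repulsive, so symmetric rearrangement increases its energy and gives no information on the optimizers. For the related problem with prescribed small mass, minimizers are radial \cite{GPV}. Symmetry breaking is known for a Dirichlet problem on large balls \cite[Theorem 1.7]{Ruiz}, but only for exponents at which the Coulomb--Sobolev inequality fails.

It was asked in \cite[\S1.5.1]{MMV} \emph{whether groundstates are radial}, and whether $\C=\Crad$. The question was raised again in \cite[\S1.5.1]{BGMMV}, where it is pointed out that it is open even for $\alpha=p=2$. We show that the answer is negative in general, and that it depends on the order $\alpha$. Our first result concerns orders equal or close to $2$.

\begin{theorem}\label{thmNewton}
For each $N\ge3$ there is $p_\star>\frac{N+2}{N-2}$ with the following property. Assume that
\[
 p_0=\frac{k+2}{k-2}\ \text{ for an integer } 3\le k<N,\qquad\text{or that}\qquad p_0\ge p_\star.
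\]
Then $\C>\Crad$ for every admissible $(\alpha,p,q)$ close enough to $(2,p_0,p_0+1)$. In particular, no groundstate is radial about any point.
\end{theorem}

The choice $k=6$ shows that the groundstates of
\[
 -\Delta u+(I_2\ast u^2)u=u^{q-1}\qquad\text{in }\R^N,\quad N\ge7,
\]
are nonradial when $q\in(2^*,3)$ is close to $3$. Since groundstates can be rotated, they are then not unique up to translations, which answers the question in \cite[\S1.5.2]{MMV} for the unrestricted problem.

For $1<\alpha<2$, symmetry also breaks far from the critical exponents.

\begin{theorem}\label{thmLattice}
Let $N\ge3$, $1<\alpha<2$ and $1<\gamma<\frac4{2+\alpha}$. Then $(\alpha,p,\gamma p)$ is admissible for large $p$, and $\C/\Crad\to\infty$ as $p\to\infty$.
\end{theorem}

At both ends of the range of $\alpha$, symmetry holds.

\begin{theorem}\label{thmRadial}
Let $N\ge3$. Assume that $\bar\alpha=0$ and $p>1$, or that $\bar\alpha=N$ and $p\ge2$. If $q$ is strictly between $q_{\bar\alpha}$ and $2^*$, then for $\alpha\in(0,N)$ close enough to $\bar\alpha$ every groundstate is radial about some point.
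\end{theorem}

For instance, if $N\ge7$, the equation $-\Delta u+(I_\alpha\ast u^2)u=u^2$ has groundstates for all $\alpha\in(0,2)$. They are radial for $\alpha$ near $0$ and nonradial for $\alpha$ near $2$. All our nonradial examples have $p>\frac{N+\alpha}{N-2}$, and we do not decide the case $\alpha=p=2$ with $N\le5$.

Our strategy for proving symmetry comes from the work of Ruiz and Van Schaftingen \cite{RV} on nodal solutions of the attractive Choquard equation. They send $\alpha$ to a value at which the problem becomes local, and deduce the symmetry of solutions from the nondegeneracy of the local problem, by comparing a solution with its reflection. (See \cite{WW} for an earlier comparison of this kind, and \cite{Seok} for the use of the same limits to prove uniqueness.) Theorem~\ref{thmRadial} follows this scheme. Here there is no $L^2$ bound and $q$ may exceed $2^*$, so new integrability estimates are needed. In return, the repulsive sign lets us pass to the limit by lower semicontinuity alone.

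Theorem~\ref{thmNewton} uses a comparison with a local equation. For $\alpha=2$ and $q=p+1$, the quantity $1-Q(u)^2$ measures how far $u$ is from solving the Lane--Emden equation. For supercritical $p$, the Pohozaev identity keeps radial functions away from solving it. Nonradial functions can do better by spreading a lower-dimensional solution along a long cylinder or a thin ring. In Theorem~\ref{thmLattice} the competitor is a fine lattice of small bumps.

Section~\ref{secPrelim} collects known facts and describes the limiting problems. Section~\ref{secRiesz} contains estimates for the nonlocal term. The three theorems are proved in Sections~\ref{secNewton}, \ref{secLattice} and~\ref{secRadial}.

\section{Preliminaries}\label{secPrelim}

\subsection{Groundstates and radial optimizers}

We use the following results of \cite[Section 2 and Theorems 1, 2 and 5]{MMV}. The set $C^\infty_c(\R^N)$ is dense in $E^{\alpha,p}$. For admissible parameters $\C$ is finite and attained. If $\alpha=2$, $p>\frac{N+2}{N-2}$ and $q=p+1$, then $\Crad$ is attained by a nonnegative function of class $C^2(\R^N)$.

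The pair $(a,b)$ is an affine function of $q$. It equals $(2^*/2,0)$ at $q=2^*$ and $(\frac\alpha{2+\alpha},\frac2{2+\alpha})$ at $q=q_\alpha$. Admissible parameters therefore satisfy
\begin{equation}\label{ab}
 0<a<3,\qquad 0<b<\tfrac2{2+\alpha},\qquad a+b>1.
\end{equation}
Since $Q$ is invariant under dilations and scalar multiplication, every nonzero $u$ can be \emph{normalized} so that $T(u)=D_\alpha(\abs{u}^p)=1$. A normalized groundstate satisfies
\begin{equation}\label{EL}
 -\Delta u+\kappa\,(I_\alpha\ast u^p)u^{p-1}=\mu\,u^{q-1},\qquad \kappa=\frac{pb}a,\quad\mu=\frac q{2a\,\C},
\end{equation}
weakly, with test functions in $E^{\alpha,p}$. Radial optimizers satisfy the same equation with $\Crad$ in place of $\C$.

\subsection{Limiting problems}

First let $\alpha=2$ and $q=q_2=p+1$. We take $a=b=\frac12$, also when $p+1=2^*$. If $0\le u\in E^{2,p}$, then $\phi=I_2\ast u^p$ belongs to $\dot H^1$, $T(\phi)=D_2(u^p)$, and $\int\nabla u\cdot\nabla\phi=\int u^{p+1}$. This is seen by approximating $u^p$ from below by bounded functions with compact support. As in Lions' argument, $Q(u)$ is thus the cosine of the angle between $u$ and $\phi$ in $\dot H^1$:
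\begin{equation}\label{angle}
 1-Q(u)^2=\min_{\sigma\in\R}\frac{T(u-\sigma\phi)}{T(u)}.
\end{equation}
Hence $Q\le1$, with equality when $-\Delta u=\sigma u^p$. In particular, the function $(1+\abs{y}^2)^{-(k-2)/2}$ on $\R^k$ gives
\begin{equation}\label{talenti}
 \C(k,2,p,p+1)=1\qquad\text{if }k\ge3\text{ and }p=\tfrac{k+2}{k-2}.
\end{equation}

\begin{lemma}\label{lemCylinder}
If $3\le k<N$, then $\C(N,2,p,p+1)\ge\C(k,2,p,p+1)$.
\end{lemma}

\begin{proof}
Take nonzero $\psi\in C_c^\infty(\R^k)$ and $0\le\chi\in C_c^\infty(\R^{N-k})$, and set $u_L(y,z)=\psi(y)\chi(z/L)$. Then
\[
 \int\abs{u_L}^{p+1}=L^{N-k}\int\abs{\psi}^{p+1}\int\chi^{p+1},\qquad
 T(u_L)=L^{N-k}\Bigl(T(\psi)\int\chi^2+O(L^{-2})\Bigr).
\]
For $\xi=(\xi',\xi'')\in\R^k\times\R^{N-k}$ we have $\abs{\xi}^{-2}\le\abs{\xi'}^{-2}$. Plancherel's theorem gives
\[
 D_2(\abs{u_L}^p)\le L^{N-k}D_2(\abs{\psi}^p)\int\chi^{2p},
\]
where the energies of $\psi$ are computed in $\R^k$. We let $L\to\infty$, then let $\chi$ increase to the indicator function of a ball, and finally optimize in $\psi$.
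\end{proof}

We also need the planar Lane--Emden equation. Let $V_p$ be the least energy positive solution of $-\Delta V=V^p$ in the unit disc with zero boundary values, which is radial and decreasing. Ren and Wei \cite{RW} proved that, as $p\to\infty$,
\begin{equation}\label{RenWei}
 c\le V_p(0)\le C,\qquad p\int\abs{\nabla V_p}^2=p\int V_p^{p+1}\to8\pi e.
\end{equation}
By H\"older's inequality, it follows that $\int V_p^p\le C/p$.

\medskip

Now let $\bar\alpha$, $p$ and $q$ be as in Theorem~\ref{thmRadial}. We set
\[
 D_0(f,g)=\int fg,\qquad D_N(f,g)=\int f\int g,
\]
and put $\ell=2p$ if $\bar\alpha=0$ and $\ell=p$ if $\bar\alpha=N$. In both cases $\ell\ge2$. For $\alpha=\bar\alpha$, formula \eqref{quotient} defines a Gagliardo--Nirenberg quotient on $\dot H^1\cap L^\ell$, and \eqref{ab} still holds. A normalized nonnegative optimizer $U$ satisfies $\int U^\ell=1$ and
\begin{equation}\label{limit}
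 -\Delta U+\kappa U^{\ell-1}=\mu U^{q-1},
\end{equation}
with $\kappa$ and $\mu$ as in \eqref{EL}.

\begin{lemma}\label{lemLimit}
Let $U$ be such an optimizer, and assume that $U^{q-2}\in L^{N/2}$. After a translation, $U$ is smooth, positive and radial, with $U'(r)<0$ for $r>0$. If $w\in\dot H^1$ is odd in $x_1$ and
\begin{equation}\label{form}
 T(w)+(\ell-1)\kappa\int U^{\ell-2}w^2\le(q-1)\mu\int U^{q-2}w^2,
\end{equation}
then $w$ is a multiple of $\partial_1U$.
\end{lemma}

\begin{proof}
Since $-\Delta U\le\mu U^{q-2}U$, the Brezis--Kato argument gives $U\in L^s$ for all $s\in[2^*,\infty)$. By elliptic regularity and the strong maximum principle, $U$ is smooth, positive, and tends to $0$ at infinity.

By the P\'olya--Szeg\H{o} inequality, the symmetric decreasing rearrangement $U^*$ is also an optimizer, and $T(U^*)=T(U)$. So $U^*$ too is a smooth positive solution of \eqref{limit}. In the half-space $H=\{x_1>0\}$, the function $h=-\partial_1U^*\ge0$ solves
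\[
 -\Delta h+Wh=0,\qquad W=(\ell-1)\kappa(U^*)^{\ell-2}-(q-1)\mu(U^*)^{q-2}.
\]
Hence $h>0$ in $H$. By the Brothers--Ziemer theorem \cite{BZ}, equality in the P\'olya--Szeg\H{o} inequality forces $U$ to be a translate of $U^*$ whenever $\nabla U^*\ne0$ almost everywhere. We may thus take $U=U^*$.

For $\psi\in C^\infty_c(H)$ we have $\int_H\abs{\nabla\psi}^2+W\psi^2=\int_Hh^2\abs{\nabla(\psi/h)}^2$. The function $w|_H$ has zero trace, and is a limit of such $\psi$ for the norm $(\int_H\abs{\nabla\psi}^2+U^{\ell-2}\psi^2)^{1/2}$. By Fatou's lemma and \eqref{form}, $\int_Hh^2\abs{\nabla(w/h)}^2\le0$, so $w/h$ is constant.
\end{proof}

\section{Estimates for the Riesz potential energy}\label{secRiesz}

\subsection{Radial functions}

Radial embeddings of $E^{\alpha,p}$ were obtained in \cite{Ruiz,MMV}. We need a version with explicit dependence on $p$. For $j\in\mathbb Z$ and $0\le u\in E^{\alpha,p}$, let
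\[
 \Omega_j=\{2^j\le\abs{x}\le2^{j+1}\},\qquad
 t_j=\int_{\Omega_j}\abs{\nabla u}^2+\frac{u^2}{\abs{x}^2},\qquad
 d_j=2^{j(\alpha-N)}\Bigl(\int_{\Omega_j}u^p\Bigr)^2.
\]
By Hardy's inequality, and since $\Omega_j$ has diameter $2^{j+2}$,
\begin{equation}\label{sums}
 \sum_jt_j\le C_NT(u),\qquad\sum_jd_j\le4^NA_\alpha^{-1}D_\alpha(u^p).
\end{equation}

\begin{lemma}\label{lemAnnulus}
Let $q\ge p$, and let $a',b'\in(0,3]$ satisfy $2a'+2pb'=q$ and $a'\ge2b'-1$. Set $\theta=N-(N-2)a'-(N+\alpha)b'$. If $u$ is radial, then
\[
 \int_{\Omega_j}u^q\le C_N\,p^{2(2b'-1)_+}\,2^{j\theta}\,t_j^{a'}d_j^{b'}.
\]
\end{lemma}

\begin{proof}
All constants in this proof depend only on $N$. Let $r=2^j$ and $M=\max_{\Omega_j}u$, which we may assume positive. Define $t$ and $\nu$ by $t_j=tM^2r^{N-2}$ and $\int_{\Omega_j}u^p=\nu M^pr^N$. Clearly $\nu\le C$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{holder}
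 \abs{u(s)-u(s')}^2\le Cr^{1-N}t_j\abs{s-s'}\qquad\text{for }s,s'\in[r,2r].
\end{equation}
The mean of $u^2$ on $\Omega_j$ is at most $Cr^{2-N}t_j$, so
\begin{equation}\label{strauss}
 M^2\le Cr^{2-N}t_j,
\end{equation}
that is, $t\ge c$. By \eqref{holder}, $u\ge(1-\frac1{2p})M$ on a subinterval of $[r,2r]$ of length at least $cr/(p^2t)$. On it $u^p\ge M^p/2$, and therefore $\nu\ge c/(p^2t)$. Finally,
\[
 \int_{\Omega_j}u^q\le\nu M^qr^N=\nu^{1-2b'}t^{-a'}\,r^\theta\,t_j^{a'}d_j^{b'},
\]
and $\nu^{1-2b'}t^{-a'}\le C(p^2t)^{(2b'-1)_+}t^{-a'}\le Cp^{2(2b'-1)_+}$.
\end{proof}

\subsection{Orders close to $0$ or to $N$}\label{secExtreme}

In this subsection and in Section~\ref{secRadial} we replace $A_\alpha$ by $1$ when $\alpha>1$, without changing the notation. This multiplies $Q$ by a constant and does not affect its optimizers. The first lemma is proved by a pseudo-Poincar\'e argument, as in \cite{Ledoux}.

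\begin{lemma}\label{lemWeak}
If $\alpha\in(0,N)$ and $u\ge0$ is normalized, then $\abs{\{u>2\lambda\}}\le C_N\lambda^{-q_\alpha}$ for all $\lambda>0$.
\end{lemma}

\begin{proof}
Let $\rho_r=\mathbf 1_{B_r}/\abs{B_r}$. For $f\ge0$ we have $\norm{\rho_r\ast f}_2^2\le C_Nr^{-\alpha}D_\alpha(f)$. If $\alpha\le1$, this follows from $\abs{\hat\rho_r(\xi)}^2\le C(1+r\abs{\xi})^{-1}$. If $\alpha>1$, it follows from $\rho_r\ast\rho_r\le Cr^{-N}\mathbf 1_{B_{2r}}$. Moreover, $\norm{u-\rho_r\ast u}_2^2\le r^2T(u)$ and $(\rho_r\ast u)^p\le\rho_r\ast u^p$. By Chebyshev's inequality,
\[
 \abs{\{u>2\lambda\}}\le r^2\lambda^{-2}+C_Nr^{-\alpha}\lambda^{-2p}.
\]
It remains to choose $r^{2+\alpha}=\lambda^{2-2p}$.
\end{proof}

The next lemma is a one-sided counterpart of the asymptotics in \cite[Section 3]{RV}.

\begin{lemma}\label{lemFatou}
Let $\alpha_n\to\bar\alpha\in\{0,N\}$.
\begin{enumerate}
\item If $f_n,g_n\ge0$ converge almost everywhere to $f,g$, then $\liminf D_{\alpha_n}(f_n,g_n)\ge D_{\bar\alpha}(f,g)$. If they are also uniformly bounded and supported in a fixed ball, then $D_{\alpha_n}(f_n,g_n)\to D_{\bar\alpha}(f,g)$.
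\item If $\bar\alpha=0$, $h_n\to h$ in $L^1_{\mathrm{loc}}$ and $D_{\alpha_n}(\abs{h_n})<\infty$, then $\liminf D_{\alpha_n}(h_n)\ge\int h^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
We begin with the second part of (1). For $\bar\alpha=N$ it follows by dominated convergence. For $\bar\alpha=0$, the Fourier transforms of $f_n$ and $g_n$ converge in $L^2\cap L^\infty$. The multiplier $(2\pi\abs{\xi})^{-\alpha_n}$ tends to $1$ and is eventually bounded by $\max\{1,\abs{\xi}^{-1}\}$, so Plancherel's theorem gives the result. The first part follows by applying the second to $\min\{f_n,k\}\mathbf 1_{B_k}$ and $\min\{g_n,k\}\mathbf 1_{B_k}$, and letting $k\to\infty$.

For (2), let $\psi\in C_c^\infty$. Then
\[
 D_{\alpha_n}(h_n)\ge2\int h_n\psi-\int(2\pi\abs{\xi})^{\alpha_n}\abs{\hat\psi}^2.
\]
This holds for truncations of $h_n$ by Plancherel's theorem, and for $h_n$ by dominated convergence. We let $n\to\infty$ and optimize in $\psi$.
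\end{proof}

\section{Proof of Theorem~\ref{thmNewton}}\label{secNewton}

We first compare the two constants for the limiting problem $\alpha=2$, $q=p+1$.

\begin{proposition}\label{propGap}
There is $c_N>0$ such that, for every $p>\frac{N+2}{N-2}$,
\[
 \Crad(N,2,p,p+1)\le1-\frac{c_N}{p^2}\Bigl(\frac{N-2}2-\frac N{p+1}\Bigr)^2.
\]
\end{proposition}

\begin{proof}
We may assume that $\Crad\ge\frac12$. Let $u\ge0$ be a normalized radial optimizer of class $C^2$, and let $\phi=I_2\ast u^p$. By \eqref{EL},
\begin{equation}\label{ELrad}
 -\Delta u+p\,\phi\,u^{p-1}=\frac{p+1}{\Crad}\,u^p\le4p\,u^p.
\end{equation}

\begin{claim}
The number $\Lambda=\sup_{r>0}r^2u(r)^{p-1}$ satisfies $\Lambda\le C_Np^2$.
\end{claim}

\begin{proof}[Proof of the claim]
Assume that $\Lambda\ge1$. Let $\beta=\frac2{p-1}$, so that $\beta<\frac{N-2}2$ and $p\beta<\frac{N+2}2$. By \eqref{strauss}, $u(r)\le Cr^{-(N-2)/2}$, so the supremum is attained at some $r_0>0$. Put $u_0=u(r_0)$. The superharmonic function $u_0(r_0/\abs{x})^\beta$ touches $u$ from above on $\abs{x}=r_0$. Hence $u'(r_0)=-\beta u_0/r_0$ and $-\Delta u(r_0)\ge0$, and \eqref{ELrad} gives $\phi(r_0)\le4u_0$.

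For $r\ge r_0$ we have $u\le u_0$, so $-\Delta u\le4pu_0^p$ and $-u'(r)\le\beta u_0/r_0+4pu_0^p(r-r_0)$. Set $h=(4Np\sqrt\Lambda)^{-1}$. On $[r_0,(1+h)r_0]$ we obtain
\[
 u\ge u_0(1-\beta h-2p\Lambda h^2)\ge u_0\bigl(1-\tfrac1{2p}\bigr),
\]
and thus $u^p\ge u_0^p/2$. By Newton's formula for radial potentials,
\[
 4u_0\ge\phi(r_0)\ge\frac1{N-2}\int_{r_0}^{(1+h)r_0}u(s)^p\,s\,ds\ge\frac{u_0\Lambda h}{2(N-2)}.
\]
Therefore $\sqrt\Lambda\le32N(N-2)p$.
\end{proof}

We have $\int\abs{x}^2u^{2p}\le\Lambda\int u^{p+1}\le\Lambda$, so the two integrals below converge absolutely. Integration by parts, with $-\Delta\phi=u^p$ and $T(\phi)=1$, gives
\[
 \int u^p\,x\cdot\nabla u=-\frac{N\,\Crad}{p+1},\qquad\int u^p\,x\cdot\nabla\phi=-\frac{N-2}2.
\]
Here the boundary terms $r^Nu^{p+1}$ and $r^N\abs{\phi'}^2$ vanish along a sequence $r\to\infty$. Since $\Crad\le1$ and $T(u-\phi)=2-2\Crad$, we get
\[
 0<\frac{N-2}2-\frac N{p+1}\le\int u^p\,x\cdot\nabla(u-\phi)\le\sqrt{2\Lambda(1-\Crad)}.
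\]
The proposition now follows from the claim.
\end{proof}

The next construction imitates a thin vortex ring.

\begin{proposition}\label{propRing}
There are $c,C>0$ such that $\C(3,2,p,p+1)\ge1-Ce^{-cp}$ for all large $p$.
\end{proposition}

\begin{proof}
Let $\Gamma\subset\R^3$ be a unit circle and let $G(x)=\frac12\int_\Gamma\abs{x-y}^{-1}\,dy$. This function is positive, harmonic off $\Gamma$, belongs to $L^s$ for $3<s<\infty$, and has flux $4\pi^2$ through its level sets. Let $d$ and $d_+$ be the least and greatest distances from $x$ to $\Gamma$. Then $G=2K/d_+$, where $K$ is the complete elliptic integral of the first kind with complementary modulus $k'=d/d_+$. Near $k'=0$ one has $K=P_1(k'^2)\log(4/k')+P_2(k'^2)$, with $P_1,P_2$ analytic, $P_1(0)=1$ and $P_2(0)=0$. Hence, as $d\to0$,
\[
 G=\log\frac8d+O(d\abs{\log d}),\qquad\abs{\nabla G}=\frac{1+O(d\abs{\log d})}d.
\]
Away from $\Gamma$, both $G$ and $\nabla G$ are bounded. So $\omega=64e^{-2G}\abs{\nabla G}^2$ satisfies
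\begin{equation}\label{omega}
 \abs{\omega-1}\le Ce^{-G/2}\qquad\text{in }\R^3\setminus\Gamma.
\end{equation}

Let $F(t)=V_p(e^{-t})$ for $t\ge0$. Then $-F''=e^{-2t}F^p$, $F(0)=0$, and $F'(t)=O(e^{-2t})$ as $t\to\infty$. Moreover $F'(0)=\frac1{2\pi}\int V_p^p\le C_1/p$, with $C_1$ independent of $p$. By concavity, $F(t)\le C_1t/p$.

Set $u=F(G)$. This function extends to $C^1(\R^3)$ and belongs to $\dot H^1$, and $u^p\in L^{6/5}$ for $p\ge3$. Since $G$ is harmonic off $\Gamma$,
\[
 -\Delta u=-F''(G)\abs{\nabla G}^2=\tfrac1{64}\,\omega u^p
\]
weakly in $\R^3$. With $\phi=I_2\ast u^p$, it follows that
\[
 T(u)=64^{-2}D_2(\omega u^p),\qquad T\bigl(u-\tfrac1{64}\phi\bigr)=64^{-2}D_2\bigl((\omega-1)u^p\bigr).
\]
By the coarea formula and \eqref{RenWei}, $T(u)=4\pi^2\int_0^\infty F'^2=2\pi\int\abs{\nabla V_p}^2\ge c/p$.

Let $\varepsilon=1/(eC_1)$. We write $\abs{\omega-1}u^p=f_1+f_2$, where $f_1$ is the part on $\{G>\varepsilon p\}$. For large $p$, \eqref{omega} gives $f_1\le Ce^{-\varepsilon p/2}\omega u^p$, so
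\[
 D_2(f_1)\le Ce^{-\varepsilon p}\,T(u).
\]
On $\{G\le\varepsilon p\}$ we have $u\le e^{-1}$ and $u\le C_1G$, so $f_2\le Ce^{-p}G^3$. By the Hardy--Littlewood--Sobolev inequality,
\[
 D_2(f_2)\le Ce^{-2p}\norm{G^3}_{6/5}^2\le Cpe^{-2p}\,T(u).
\]
Since $D_2((\omega-1)u^p)\le2D_2(f_1)+2D_2(f_2)$, identity \eqref{angle} yields $1-Q(u)\le1-Q(u)^2\le Ce^{-cp}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmNewton}]
Let $\C^0$ and $\Crad^0$ be the constants in $\R^N$ for the parameters $(2,p_0,p_0+1)$.

\begin{step}
One has $\C^0>\Crad^0$.
\end{step}

If $p_0=\frac{k+2}{k-2}$ with $3\le k<N$, then $\C^0=1$ by \eqref{talenti} and Lemma~\ref{lemCylinder}, while $\Crad^0<1$ by Proposition~\ref{propGap}. If $p_0$ is large, then Lemma~\ref{lemCylinder} and Propositions~\ref{propGap} and~\ref{propRing} give
\[
 \C^0\ge1-Ce^{-cp_0}>1-\frac{c_N}{16p_0^2}\ge\Crad^0.
\]
This determines $p_\star$.

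\begin{step}
Passage to nearby parameters.
\end{step}

Let $(\alpha_n,p_n,q_n)$ be admissible and converge to $(2,p_0,p_0+1)$. Denote the corresponding constants by $\C^n$ and $\Crad^n$, and the exponents by $(a_n,b_n)$. Since $p_0>\frac{N+2}{N-2}$, we have $(a_n,b_n)\to(\frac12,\frac12)$. For fixed $u\in C_c^\infty$ the quotient $Q(u)$ is continuous in the parameters, so $\liminf\C^n\ge\C^0$. By Step 1, it suffices to prove that $\limsup\Crad^n\le\Crad^0$.

Choose normalized radial functions $u_n\ge0$ with $\int u_n^{q_n}\ge\Crad^n-1/n$. For a small fixed $\varepsilon>0$ and large $n$, Lemma~\ref{lemAnnulus} applies with $(a',b')=(a_n\mp p_n\varepsilon,b_n\pm\varepsilon)$, for which
\[
 \theta=\pm\varepsilon\bigl((N-2)p_n-N-\alpha_n\bigr).
\]
We choose the sign opposite to that of $j$ and use \eqref{sums}. This gives
\[
 \int_{\Omega_j}u_n^{q_n}\le C2^{-\delta\abs{j}},
\]
with $C,\delta>0$ independent of $n$ and $j$. By \eqref{holder} and \eqref{strauss}, every subsequence has a further subsequence that converges locally uniformly in $\R^N\setminus\{0\}$ to a radial function $u$. Along it, $\int u_n^{q_n}\to\int u^{p_0+1}$. By weak lower semicontinuity and Fatou's lemma, $T(u)\le1$ and $D_2(u^{p_0})\le1$. Hence $\int u^{p_0+1}\le\Crad^0$, as required.
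\end{proof}

\section{Proof of Theorem~\ref{thmLattice}}\label{secLattice}

In this section $q=\gamma p$, and constants are independent of $p$. For large $p$ we have $2^*<q<q_\alpha$, so the parameters are admissible. By \eqref{quotient} and \eqref{ab}, $2b-1\to\gamma-1>0$.

\setcounter{step}{0}
\begin{step}
For large $p$, one has $\Crad\le Cp^{2(2b-1)}$.
\end{step}

Since $\alpha>1$, \eqref{ab} gives $b<\frac23$, and so $a>1-b>2b-1$. Thus Lemma~\ref{lemAnnulus} applies with $(a',b')=(a,b)$ and $\theta=0$. As $a+b>1$, we have $\sum t_j^ad_j^b\le(\sum t_j)^a(\sum d_j)^b$. We conclude by \eqref{sums}.

\begin{step}
If $\frac2\alpha<\beta<\frac2{2-\alpha}$, then $\C\ge cp^{\alpha\beta(2b-1)}$ for large $p$.
\end{step}

Choose an integer $n$ such that $r=n^{-N/(N-\alpha)}$ is comparable to $p^{-\beta}$. Then $n^Nr^N=r^\alpha$ and $nr\to0$. Let $x_i$ be the $n^N$ points of $\frac1n\mathbb Z^N\cap[0,1)^N$. The balls $B_{2r}(x_i)$ are disjoint, and we call their union $S$.

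Take $0\le\chi_i\le1$, equal to $1$ on $B_r(x_i)$ and to $0$ outside $B_{2r}(x_i)$, with $\abs{\nabla\chi_i}\le1/r$. Fix $\psi\in C_c^\infty$ with $0\le\psi\le1$ and $\psi=1$ on $[-1,2]^N$. We set
\[
 u=(1-\eta)\psi+\eta\sum_i\chi_i,\qquad\eta=\frac{\alpha\log(1/r)}p.
\]
Since $u=1$ on each $B_r(x_i)$, we have $\int u^q\ge cr^\alpha$. Since $\beta(2-\alpha)<2$,
\[
 T(u)\le C(1+\eta^2n^Nr^{N-2})=C(1+\eta^2r^{\alpha-2})\le C.
\]
Next, $(1-\eta)^p\le r^\alpha$, so $u^p\le r^\alpha\mathbf 1_{\operatorname{supp}\psi}+\mathbf 1_S$. On $B_{2r}(x_i)$,
\[
 I_\alpha\ast\mathbf 1_S\le Cr^\alpha+Cr^N\sum_{j\ne i}\abs{x_j-x_i}^{\alpha-N}\le C(r^\alpha+n^Nr^N)\le Cr^\alpha.
\]
As $\abs{S}\le Cr^\alpha$, we obtain $D_\alpha(u^p)\le Cr^{2\alpha}$. Therefore $Q(u)\ge cr^{-\alpha(2b-1)}$, which proves the step.

\medskip

An exponent $\beta$ as in Step 2 exists because $1<\alpha<2$. The two steps give $\C/\Crad\ge cp^{(\alpha\beta-2)(2b-1)}\to\infty$.\qed

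\section{Proof of Theorem~\ref{thmRadial}}\label{secRadial}

We use the convention of \S\ref{secExtreme}. Let $\alpha_n\to\bar\alpha$, and let $u_n$ be normalized groundstates for $(\alpha_n,p,q)$. Quantities associated with $\alpha_n$ carry the index $n$, and those of the limiting problem carry none. Constants are independent of $n$, which is always taken large.

\begin{proposition}\label{propCompact}
Up to translations and a subsequence, $u_n\to U$ in $L^q$ and $u_n^{q-2}\to U^{q-2}$ in $L^{N/2}$, where $U$ is a normalized optimizer of the limiting problem. Moreover, $\kappa_n\to\kappa$ and $\mu_n\to\mu$.
\end{proposition}

\begin{proof}
\setcounter{claim}{0}
We divide the argument into three claims.

\begin{claim}
The constants $\C_n$ are bounded and $\liminf\C_n\ge\C$. Up to translations and a subsequence, $u_n$ converges to some $U\ne0$, weakly in $\dot H^1$ and almost everywhere.
\end{claim}

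\begin{proof}[Proof of the claim]
The lower bound follows from Lemma~\ref{lemFatou}(1), applied to fixed test functions. By Lemma~\ref{lemWeak} and the Sobolev inequality,
\[
 \abs{\{u_n>\lambda\}}\le C\min\{\lambda^{-q_{\alpha_n}},\lambda^{-2^*}\}.
\]
Thus $\C_n=q\int_0^\infty\lambda^{q-1}\abs{\{u_n>\lambda\}}\,d\lambda$ is bounded, and small and large values of $\lambda$ contribute uniformly little to the integral. Consequently $\abs{\{u_n>2\varepsilon\}}\ge\varepsilon$ for some fixed $\varepsilon>0$. The functions $(u_n-\varepsilon)_+$ are bounded in $H^1$ and exceed $\varepsilon$ on sets of measure at least $\varepsilon$. By Lieb's lemma \cite[Theorem 8.10]{LL}, suitable translates have a nonzero weak limit.
\end{proof}

\begin{claim}
One has $u_n\to U$ in $L^q$ and $\C_n\to\C$, and $U$ is a normalized optimizer.
\end{claim}

\begin{proof}[Proof of the claim]
Write $u_n=u_{n,1}+u_{n,2}$, with $u_{n,1}=\min\{u_n,U\}$. Then $u_{n,1}\to U$ in $L^q$ and $u_{n,2}\rightharpoonup0$ in $\dot H^1$. In particular, $\int\nabla u_{n,1}\cdot\nabla u_{n,2}=\int\nabla U\cdot\nabla u_{n,2}\to0$. Also $u_{n,1}^p+u_{n,2}^p\le u_n^p$. Along a subsequence, the limits
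\[
 z_i=\lim_{n\to\infty}\frac{a_nT(u_{n,i})+b_nD_{\alpha_n}(u_{n,i}^p)}{a_n+b_n}
\]
therefore satisfy $z_1+z_2\le1$. The inequality of arithmetic and geometric means gives $\int u_{n,i}^q\le\C_nz_i^{a+b}+o(1)$, so $z_1>0$. By the Brezis--Lieb lemma, $\C_n=\int u_{n,1}^q+\int u_{n,2}^q+o(1)$, and hence
\[
 1\le z_1^{a+b}+z_2^{a+b}.
\]
Since $a+b>1$, this forces $z_2=0$, and $u_n\to U$ in $L^q$. Finally, $T(U)\le1$, and $D_{\bar\alpha}(U^p)\le1$ by Lemma~\ref{lemFatou}(1), while $\int U^q=\lim\C_n\ge\C$. All three inequalities must then be equalities.
\end{proof}

\begin{claim}
Let $s=N(q-2)/2$. The sequence $(u_n^s)$ is uniformly integrable and tight.
\end{claim}

\begin{proof}[Proof of the claim]
Put $\tau_n=a_n+b_n$ and $\phi_n=I_{\alpha_n}\ast u_n^p$. By the previous claim, $\kappa_n\to\kappa>0$ and $\mu_n\to\mu$.

Suppose first that $q>2^*$, so that $s>q$. Let $y_n(\lambda)=\int_{\{u_n>\lambda\}}u_n^q$ and $\zeta=(u_n-\lambda)_+$. We have $D_{\alpha_n}(\zeta^p)\le\int\phi_nu_n^{p-1}\zeta$. Testing \eqref{EL} with $\zeta$ thus gives $T(\zeta)+D_{\alpha_n}(\zeta^p)\le Cy_n(\lambda)$. By the Coulomb--Sobolev inequality,
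\[
 y_n(2\lambda)\le2^q\int\zeta^q\le Cy_n(\lambda)^{\tau_n}.
\]
The convergence in $L^q$ makes $y_n(\lambda)$ uniformly small for large $\lambda$. As $\lim\tau_n>1$, there is $\lambda_0$ such that $y_n(2\lambda)\le2^{-s}y_n(\lambda)$ for $\lambda\ge\lambda_0$. Hence $y_n(\lambda)\le C\lambda^{-s}$, and a dyadic summation gives $\int_{\{u_n>\lambda\}}u_n^s\le C\lambda^{-q}$. On $\{u_n\le\lambda\}$ we have $u_n^s\le\lambda^{s-q}u_n^q$, and the claim follows in this case.

Suppose now that $q<2^*$, so that $s<q$ and $q_{\bar\alpha}<q$. Only tightness needs a proof. Let $y_n(R)=\int_{\abs{x}>R}u_n^q$. Take $0\le\eta\le1$ with $\eta=0$ on $B_R$, $\eta=1$ outside $B_{2R}$ and $\abs{\nabla\eta}\le1/R$, and let $\zeta=\eta^2u_n$. We have $D_{\alpha_n}(\zeta^p)\le\int\phi_n\eta^2u_n^p$. Testing \eqref{EL} with $\zeta$ gives
\[
 T(\zeta)+D_{\alpha_n}(\zeta^p)\le Cy_n(R)+\frac C{R^2}\int_{B_{2R}\setminus B_R}u_n^2.
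\]
By the Coulomb--Sobolev and H\"older inequalities,
\[
 y_n(2R)\le Cy_n(R)^{\tau_n}+C\bigl(R^{N-2-2N/q}\,y_n(R)^{2/q}\bigr)^{\tau_n}.
\]
The number $q-2\tau_n=2(p-1)b_n$ is positive and bounded away from $0$. Moreover, \eqref{quotient} shows that
\[
 m_n:=\frac{(2N-(N-2)q)\,\tau_n}{q-2\tau_n}=\frac{2q}{q_{\alpha_n}-2}-N.
\]
We use the uniform smallness of $y_n(R)$ in the first term and Young's inequality in the second. For some $R_0$ independent of $n$, this yields
\[
 y_n(2R)\le2^{-m_n-1}y_n(R)+CR^{-m_n}\qquad\text{for }R\ge R_0.
\]
By iteration, $y_n(R)\le CR^{-m_n}$. H\"older's inequality then gives
\[
 \int_{B_{2R}\setminus B_R}u_n^s\le CR^{N-(N+m_n)s/q}=CR^{-N(q-q_{\alpha_n})/(q_{\alpha_n}-2)}.
\]
The exponent is negative and bounded away from $0$, so tightness follows by summing over dyadic $R$.
\end{proof}

The convergence of $u_n^{q-2}$ in $L^{N/2}$ now follows from Vitali's theorem.
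\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmRadial}]
\setcounter{step}{0}
Suppose that the theorem fails. Then there is a sequence as above in which no $u_n$ is radial about any point. By Proposition~\ref{propCompact} and Lemma~\ref{lemLimit}, we may assume that the limit $U$ is radial about the origin.

\begin{step}
Choice of the center and of the reflection.
\end{step}

Let $\chi(x)=e^{-\abs{x}^2}$. The functions $u_n\ast\chi$ vanish at infinity and converge uniformly to $U\ast\chi$, whose only maximum point is $0$. So they have maximum points tending to $0$. After translating these points to the origin, we have
\begin{equation}\label{center}
 \int u_n\nabla\chi=0.
\end{equation}
Since $u_n$ is not radial, it is not symmetric about some hyperplane through $0$. After a rotation, this hyperplane is $\{x_1=0\}$. These operations preserve \eqref{center} and the conclusions of Proposition~\ref{propCompact}. We define
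\[
 \breve u_n(x)=u_n(-x_1,x_2,\dots,x_N),\qquad
 \varepsilon_n=T(u_n-\breve u_n)^{1/2}>0,\qquad
 w_n=\frac{u_n-\breve u_n}{\varepsilon_n}.
\]
Along a subsequence, $u_n\to U$ almost everywhere, and $w_n\to w$ weakly in $\dot H^1$, strongly in $L^2_{\mathrm{loc}}$ and almost everywhere. The limit $w$ is odd in $x_1$, and \eqref{center} gives $\int w\,\partial_1\chi=0$.

\begin{step}
An identity for $w_n$.
\end{step}

For $\sigma,t\ge0$, let $B(\sigma,t)=\sigma^{p-1}(\sigma-t)-(\sigma^p-t^p)/p$, which is nonnegative by convexity. We set
\[
 h_n=\frac{u_n^p-\breve u_n^p}{\varepsilon_n},\qquad
 g_n=\frac{2B(u_n,\breve u_n)}{\varepsilon_n^2},\qquad
 W_n=(q-1)\int_0^1\bigl(tu_n+(1-t)\breve u_n\bigr)^{q-2}\,dt.
\]
Both $u_n$ and $\breve u_n$ solve \eqref{EL}. We subtract the two equations, test with $u_n-\breve u_n$, and divide by $\varepsilon_n^2$. By reflection, $D_{\alpha_n}(\breve u_n^p,B(\breve u_n,u_n))=D_{\alpha_n}(u_n^p,B(u_n,\breve u_n))$, so the result is
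\begin{equation}\label{identity}
 T(w_n)+\kappa_n\Bigl(\frac1pD_{\alpha_n}(h_n)+D_{\alpha_n}(u_n^p,g_n)\Bigr)=\mu_n\int W_nw_n^2.
\end{equation}
Both nonlocal terms are nonnegative. For the first, this is the positive definiteness of the Riesz kernel \cite[Theorem 9.8]{LL}.

\begin{step}
Passage to the limit.
\end{step}

We have $W_n\to(q-1)U^{q-2}$ in $L^{N/2}$, and $w_n^2\rightharpoonup w^2$ in $L^{N/(N-2)}$. The right-hand side of \eqref{identity} therefore converges to that of \eqref{form}. Since $T(w_n)=1$, it follows that $w\ne0$.

Because $U>0$, Taylor's formula gives $g_n\to(p-1)U^{p-2}w^2$ almost everywhere. If $\bar\alpha=N$, then $\int U^p=1$, and Lemma~\ref{lemFatou}(1) yields
\[
 \liminf D_{\alpha_n}(u_n^p,g_n)\ge(p-1)\int U^{p-2}w^2.
\]
If $\bar\alpha=0$, then $q_{\alpha_n}\to2p$, so Lemma~\ref{lemWeak} implies that $u_n^{p-1}\to U^{p-1}$ in $L^2_{\mathrm{loc}}$. Hence $h_n\to pU^{p-1}w$ in $L^1_{\mathrm{loc}}$, and the two parts of Lemma~\ref{lemFatou} yield
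\[
 \liminf\Bigl(\frac1pD_{\alpha_n}(h_n)+D_{\alpha_n}(u_n^p,g_n)\Bigr)\ge(2p-1)\int U^{2p-2}w^2.
\]
In both cases $w$ satisfies \eqref{form}. By Lemma~\ref{lemLimit}, $w$ is a nonzero multiple of $\partial_1U$. But $\int\partial_1U\,\partial_1\chi>0$, which contradicts Step 1.
\end{proof}

\end{document}
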